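\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{question}[theorem]{Question}

\title{Realizing Metric Spaces with Convex Obstacles: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{geodesic distance, convex obstacles, metric embedding}
\hideLIPIcs

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Disjoint convex obstacles can change the shortest-path metric of $\Reals^3$ almost arbitrarily. Kisfaludi-Bak and Theocharous (ISAAC 2025) proved that every $n$-point metric space of spread $\Phi$ embeds with distortion $1+\eps$ into the free space of $O(n^{17}\Phi^5/\eps^5)$ pairwise disjoint congruent equilateral triangles, and that the triangles can be found in $\poly(n,\Phi,1/\eps)$ time. Their proof assembles a closed surface from several types of patches, builds a net on each type, and places triangles tangent to the offsets of the surface.

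We give a short, self-contained proof that needs no surfaces and no nets. Our triangles lie in level planes of the linear Taylor polynomials of a single function at the points of a cubic grid. That they are disjoint, and that they block short paths, both follow from Taylor's theorem. The number of triangles also drops to $O(n^{12}\Phi^5/\eps^5)$.
\end{abstract}

\section{Introduction}

Shortest paths among obstacles are a classic subject of computational geometry, and a basic problem is to understand which metrics they produce. A finite collection $\cT$ of obstacles in $\Reals^3$ leaves the \emph{free space} $\cF_\cT=\Reals^3\setminus\bigcup_{T\in\cT}T$. The \emph{geodesic distance} $\dist_\cT(u,v)$ of two free points is the infimum of the lengths of the polygonal curves that join them in $\cF_\cT$.

Chew, David, Katz and Kedem~\cite{CDKK} showed that if the obstacles are convex, disjoint and fat, then $\dist_\cT$ is within a constant factor of the Euclidean distance. Kisfaludi-Bak and Theocharous~\cite{KT} showed that nothing of this kind survives without fatness: every finite metric can be approximated arbitrarily well by geodesic distances among disjoint triangles. They deduced that \textsc{tsp with obstacles}, a problem introduced by Alkema et al.~\cite{ABMT}, is APX-hard for disjoint convex obstacles in~$\Reals^3$.

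It is easy to draw a graph in $\Reals^3$ whose edges have roughly prescribed lengths. The hard part is to keep short paths close to the drawing, since disjoint triangles cannot seal off any region. Most of the proof in~\cite{KT} is spent on this part, which suggests the following question.

\begin{question}\label{q:confine}
Is there a simple rule for placing disjoint triangles that confines all short paths to the vicinity of a given drawing, whatever its shape?
\end{question}

\subsection{Our contribution}

We give such a rule for drawings in the integer grid, and obtain a short proof of the main theorem of~\cite{KT}. The \emph{spread} of a finite metric space is the ratio of its largest distance to its smallest nonzero distance.

\begin{theorem}\label{thm:main}
For every $n$-point metric space $(X,\dist_X)$ of spread $\Phi$ and every $\eps\in(0,1)$, one can construct in $\poly(n,\Phi,1/\eps)$ time a collection $\cT$ of $O(n^{12}\Phi^5/\eps^5)$ pairwise disjoint congruent equilateral triangles in $\Reals^3$, together with an injection $f\colon X\to\cF_\cT$, such that
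\[
\dist_X(a,b)\le\dist_\cT(f(a),f(b))\le(1+\eps)\cdot\dist_X(a,b)\qquad\text{for all }a,b\in X.
\]
\end{theorem}

This is the statement of~\cite{KT} with $n^{12}$ in place of $n^{17}$. Running times refer to the real RAM with square roots, and our triangles are closed. The proof uses only Taylor's theorem and the intermediate value theorem. Its new ingredient is the placement rule of Lemma~\ref{lem:layers}, which leads to an answer to Question~\ref{q:confine} in Theorem~\ref{thm:wall}. The smaller exponent is a by-product of a more compact drawing.

\subsection{Related work}

The closest work is~\cite{KT}, and we keep its overall plan. Each pair of points is joined by a route that goes up, across and down, with the height encoding the distance and with different pairs at different depths. The routes are then surrounded by a wall of small triangles, arranged in staggered layers. What we replace is the construction and analysis of the wall. In~\cite{KT} these require a differentiable surface glued from squares with holes, cylinders, spherical triangles and joints; a family of offset surfaces; an estimate for their tangent planes; a net for each type of patch; a transfer of the nets to the offsets; and a packing bound for splitting the nets into classes. None of these steps occurs below.

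Staggered walls are older. Dumitrescu and T\'oth~\cite{DT} build one in the plane from the edges of nested regular polygons, and their work inspired~\cite{KT}. In complex analysis such walls are called \emph{labyrinths}. Simplifying a construction of Globevnik~\cite{Glo}, Alarc\'on, Globevnik and L\'opez~\cite{AGL} place disjoint flat balls tangent to concentric spheres; they split a net into boundedly many well-separated classes and put each class on its own sphere. Charpentier and Kosi\'nski~\cite{CK} extend this to pseudoconvex domains. The idea of cycling through separated classes from layer to layer, and the observation that a flat piece of size $s$ needs a layer of thickness only $O(s^2)$, are present in both~\cite{AGL} and~\cite{KT}, and we use them too.

Finally, Cassorla~\cite{Cas} and Liu, Li and Li~\cite{LLL} approximate metric spaces by the intrinsic metrics of surfaces in $\Reals^3$. There the paths stay on the surface by definition, so no wall is needed.

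\subsection{Overview of the proof of Theorem~\ref{thm:main}}

\noindent\textbf{A function instead of a surface.}
Suppose that a function $g$ has small second derivatives; its gradient may be huge. Near each grid point $p$, the function is within $1/2$ of its linear Taylor polynomial $L_p$. We place triangles of constant size near $p$ in planes $L_p=k$, where $k$ is an integer. On such a triangle $g$ rounds to $k$, so triangles of different levels are disjoint. To separate triangles of the same level, we use level $k$ at $p$ only if the last three digits of $k$ are the last digits of the three coordinates of $p$. Each grid point still gets one level out of every thousand. Hence $g$ can change only by a constant along a free curve of length $1$. The level sets of $g$ play no role, and $g$ may have critical points.

\medskip
\noindent\textbf{Choosing the function.}
We take a sum of bumps centered at the grid points of the drawing, stretch its domain by a large factor $\lambda$, and multiply its values by a small multiple of $\lambda^2$. The second derivatives are then small, while the function drops by $\Omega(\lambda^2)$ within distance $\lambda$ of the stretched drawing. Getting that far from the drawing therefore takes length $\Omega(\lambda^2)$. After scaling back, leaving the unit neighborhood of the drawing takes length $\Omega(\lambda)$, which we make larger than the diameter of $X$.

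\section{Realizing metric spaces with disjoint triangles}

We write $|uv|$ for the Euclidean distance of $u$ and $v$, and $B(p,r)$ for the closed ball with center $p$ and radius $r$. All curves are polygonal.

\subsection{Grid points, levels, triangle layers}

Let $g\colon\Reals^3\to\Reals$ be a function, and suppose that for each $p\in\Ints^3$ we have an affine function $L_p\colon\Reals^3\to\Reals$ with
\begin{equation}\label{eq:affine}
|g(u)-L_p(u)|<1/2\qquad\text{for all }u\in B(p,5).
\end{equation}
The \emph{color} of a grid point $p=(p_1,p_2,p_3)$ is
\[
c(p):=(p_1\bmod 10)+10\,(p_2\bmod 10)+100\,(p_3\bmod 10)\in\{0,\dots,999\}.
\]
Distinct grid points of the same color are at distance at least $10$.

Consider all pairs $(p,k)\in\Ints^3\times\Ints$ such that $k\equiv c(p)\pmod{1000}$, the function $L_p$ is not constant, and the plane $H_{p,k}:=\{u\mid L_p(u)=k\}$ meets $B(p,2)$. For each such pair, choose an equilateral triangle $T_{p,k}\subset H_{p,k}$ of inradius $2$, centered at the point of $H_{p,k}$ nearest to $p$. We call $k$ the \emph{level} of $T_{p,k}$. The triangle has circumradius $4$, and $\sqrt{2^2+4^2}<5$, so
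\begin{equation}\label{eq:sandwich}
H_{p,k}\cap B(p,2)\ \subset\ T_{p,k}\ \subset\ \operatorname{int}B(p,5).
\end{equation}

\begin{lemma}\label{lem:layers}
The triangles $T_{p,k}$ have the following properties.
\begin{enumerate}[(i)]
\item We have $|g(u)-k|<1/2$ for every point $u$ of a triangle of level $k$.
\item The triangles are pairwise disjoint.
\item Let $\gamma$ be a curve from $u$ to $v$, where $g(u)$ is an integer and $g(v)=g(u)+1001$. If $\gamma$ avoids all triangles whose level is strictly between $g(u)$ and $g(v)$, then $\gamma$ has length more than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $T_{p,k}$ we have $L_p=k$, and \eqref{eq:affine} applies by \eqref{eq:sandwich}.

(ii) Triangles of different levels are disjoint by (i). Two triangles of the same level belong to distinct grid points of the same color. These points are at distance at least $10$, so the triangles are disjoint by \eqref{eq:sandwich}.

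(iii) Suppose that $\gamma$ has length at most $1$, and let $p$ be a grid point nearest to $u$. Since $|pu|<1$, we have $\gamma\subset B(p,2)$. Among the $1000$ integers strictly between $g(u)$ and $g(v)$ there is one with $k\equiv c(p)\pmod{1000}$. By \eqref{eq:affine} we have $L_p(u)<k<L_p(v)$. Thus $L_p$ is not constant, and $\gamma$ meets $H_{p,k}$ inside $B(p,2)$. So $T_{p,k}$ is one of our triangles, and $\gamma$ meets it by \eqref{eq:sandwich}, a contradiction.
\end{proof}

\subsection{A wall around a set of grid points}

We now apply Lemma~\ref{lem:layers} to a sum of bumps.

\begin{theorem}[Wall]\label{thm:wall}
Given a finite set $V\subset\Ints^3$ and an integer $\sigma\ge1$, one can construct in $\poly(|V|,\sigma)$ time a collection $\cT$ of $O(|V|\sigma^4)$ pairwise disjoint congruent equilateral triangles such that
\begin{enumerate}[(i)]
\item every point within distance $1/2$ of $V$ lies in $\cF_\cT$, and
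\item every curve in $\cF_\cT$ that joins a point of $V$ to a point at distance at least $1$ from $V$ has length more than $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define
\[
G(u):=3\sum_{v\in V}\max\{0,\,1-|uv|^2\}^3 .
\]
Within distance $1/2$ of $V$ we have $G\ge3\cdot(3/4)^3>1$, and at distance at least $1$ from $V$ we have $G=0$. The summands are translates of a single twice continuously differentiable function supported in a unit ball, and any point lies in at most $27$ of their supports. Hence there is an absolute integer constant $C\ge1$ that bounds the length of the gradient of $G$ and the operator norm of its Hessian everywhere. Set
\[
\lambda:=10^5C\sigma,\qquad M:=1001\,\sigma\lambda,\qquad g(u):=M\cdot G(u/\lambda).
\]
The gradient of $g$ has length at most $CM/\lambda=O(\sigma)$, and its Hessian has norm at most $CM/\lambda^2=1001/10^5<1/25$. By Taylor's theorem, $L_p(u):=g(p)+\langle\nabla g(p),u-p\rangle$ differs from $g$ on $B(p,5)$ by less than $\frac12\cdot\frac1{25}\cdot5^2=\frac12$. So \eqref{eq:affine} holds. Take the triangles $T_{p,k}$ with $0<k<M$, and let $\cT$ consist of their images under $u\mapsto u/\lambda$. They are congruent, and they are pairwise disjoint by Lemma~\ref{lem:layers}(ii).

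By Lemma~\ref{lem:layers}(i) we have $0<G<1$ on every triangle of $\cT$, which proves (i).

For (ii), enlarge the curve by the factor $\lambda$. The enlarged curve avoids all triangles $T_{p,k}$ with $0<k<M$, and it runs from a point with $g=0$ to a point with $g>M$. Cut it at the first points where $g$ takes the values $0,\,1001,\,2\cdot1001,\dots,M$. Between consecutive cuts there are $\sigma\lambda$ pieces, each of length more than $1$ by Lemma~\ref{lem:layers}(iii). Hence the original curve has length more than $\sigma$.

It remains to count. If $T_{p,k}$ is used, then $g>0$ on it, so $p$ is within distance $\lambda+5$ of $\lambda V$. There are $O(|V|\lambda^3)=O(|V|\sigma^3)$ such grid points $p$. For each of them, the values of $L_p$ on $B(p,2)$ form an interval of length $4|\nabla g(p)|=O(\sigma)$, so there are $O(\sigma)$ choices for $k$. This gives $O(|V|\sigma^4)$ triangles. To construct them, we enumerate these pairs $(p,k)$. Computing $L_p$ takes $O(|V|)$ arithmetic operations, and computing the vertices of a triangle takes $O(1)$ further operations and square roots.
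\end{proof}

\subsection{The construction and the proof of Theorem~\ref{thm:main}}

Let $X=\{x_1,\dots,x_n\}$ with $n\ge2$, and write $d_{ij}:=\dist_X(x_i,x_j)$. Since we can rescale the finished construction, we may assume that the smallest nonzero distance is $4n^2/\eps$. Then $\sigma:=\lceil\max_{i,j}d_{ij}\rceil=O(n^2\Phi/\eps)$. Number the pairs $i<j$ from $1$ to $m:=\binom n2$. Our drawing has two kinds of parts; see Figure~\ref{fig:drawing}.
\begin{itemize}
\item For each $i$, the \emph{rail} $\cR_i$ is the segment from $f(x_i):=(3i,0,0)$ to $(3i,3m,0)$.
\item For the pair $i<j$ with number $e$, let $h_{ij}:=\lceil d_{ij}/2\rceil+2\ge3$. The \emph{arch} $\cA_{ij}$ is the polygonal curve with vertices
\[
(3i,3e,0),\quad(3i,3e,h_{ij}),\quad(3j,3e,h_{ij}),\quad(3j,3e,0).
\]
It consists of two vertical \emph{legs} and a horizontal \emph{top}.
\end{itemize}
Let $\Gamma$ be the union of all rails and arches, and let $V:=\Gamma\cap\Ints^3$. Then $|V|=O(nm+m(\sigma+n))=O(n^2\sigma)$. Let $\cT$ be the collection given by Theorem~\ref{thm:wall} for $V$ and $\sigma$.

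\begin{figure}[t]
\centering
\begin{tikzpicture}[x={(2.3cm,0cm)},y={(0.55cm,0.32cm)},z={(0cm,1cm)}]
\foreach \i in {1,2,3}{
  \draw[very thick] (\i,0,0)--(\i,3,0);
  \fill (\i,0,0) circle[radius=2pt];
  \node[below] at (\i,0,0) {$f(x_{\i})$};
}
\draw[thick,blue] (1,1,0)--(1,1,1.4)--node[above]{$\cA_{12}$}(2,1,1.4)--(2,1,0);
\draw[thick,red] (1,2,0)--(1,2,2.3)--node[above]{$\cA_{13}$}(3,2,2.3)--(3,2,0);
\draw[thick,teal] (2,3,0)--(2,3,1.2)--node[above]{$\cA_{23}$}(3,3,1.2)--(3,3,0);
\end{tikzpicture}
\caption{The drawing $\Gamma$ for three points, not to scale. The rails are black. Each arch lies in its own plane perpendicular to the rails.}
\label{fig:drawing}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $f$ is injective, the collection $\cT$ has $O(n^2\sigma^5)=O(n^{12}\Phi^5/\eps^5)$ triangles, and the construction takes $\poly(n,\Phi,1/\eps)$ time. We have to bound the geodesic distances.

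\medskip
\noindent\emph{Upper bound.}
Every point of $\Gamma$ is within distance $1/2$ of $V$, so $\Gamma\subset\cF_\cT$ by Theorem~\ref{thm:wall}(i). For $i<j$, the curve from $f(x_i)$ to $f(x_j)$ along $\cR_i$, $\cA_{ij}$ and $\cR_j$ has length at most
\[
6m+2h_{ij}+3(n-1)\le d_{ij}+3n^2+3\le d_{ij}+4n^2\le(1+\eps)\,d_{ij}.
\]

\noindent\emph{Lower bound.}
Let $\gamma\subset\cF_\cT$ be a curve from $f(x_a)$ to $f(x_b)$, where $a\ne b$. For a set $S$, let $N(S)$ be the closed set of points within distance $1$ of $S$. If $\gamma$ leaves $N(\Gamma)$, then its length is more than $\sigma\ge d_{ab}$ by Theorem~\ref{thm:wall}(ii). So assume that $\gamma\subset N(\Gamma)$.

Any two rails are at distance at least $3$, as are any two arches, and as are $\cA_{ij}$ and $\cR_k$ for $k\notin\{i,j\}$. In each of these cases the two neighborhoods are at distance at least $1$.

A \emph{hop} between $i$ and $j\ne i$ is a subcurve of $\gamma$ that has one end in $N(\cR_i)$ and the other in $N(\cR_j)$, and otherwise avoids the neighborhoods of all rails. We claim that such a hop has length at least $d_{ij}$; say $i<j$. The hop is connected and is covered by the disjoint closed neighborhoods of the arches, so it lies in just one of them. That neighborhood meets both $N(\cR_i)$ and $N(\cR_j)$, so it is $N(\cA_{ij})$. The hop crosses the plane $x=3i+3/2$, which separates $N(\cR_i)$ from $N(\cR_j)$. This plane is at distance at least $3/2$ from both legs of $\cA_{ij}$. Hence the crossing point is within distance $1$ of the top, at height at least $h_{ij}-1$. Both ends of the hop have height at most $1$, so its length is at least $2(h_{ij}-2)\ge d_{ij}$, as claimed.

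Now list the indices $a=i_0,i_1,\dots,i_r=b$ of the rail neighborhoods in the order that $\gamma$ visits them, omitting immediate repetitions. The list is finite because $\gamma$ has finite length. Each transition from $i_{t-1}$ to $i_t$ contains a hop between these indices, and these hops do not overlap. By the claim and the triangle inequality in $X$, the length of $\gamma$ is at least $\sum_{t=1}^r d_{i_{t-1}i_t}\ge d_{ab}$.
\end{proof}

\section{Conclusion}

We have reproved the realization theorem of Kisfaludi-Bak and Theocharous, with fewer triangles, by building the wall from the linear approximations of one function. Theorem~\ref{thm:wall} assumes nothing about the set $V$, so it can be used for other grid drawings without any treatment of their bends and junctions. The shape of the obstacles enters only through~\eqref{eq:sandwich}, and after adjusting the constants the same proof works for congruent disks or squares.

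Our argument does not address the question from~\cite{KT} of whether every finite metric can be realized \emph{exactly} with disjoint convex obstacles. We also do not know how many triangles an approximate realization needs. Can the fifth powers of $\Phi$ and $1/\eps$ be lowered?

\end{document}
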